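\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmO}{\mathcal{O}}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Snaking of localized hexagon patches in homogeneous isotropic planar media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Computations indicate that localized hexagon patches in planar pattern-forming systems lie on branches that turn back and forth indefinitely while the patch grows. Proofs have so far covered bounded pieces of such branches, or systems posed on a prescribed lattice. We prove that the planar neural field equation has an unbounded snaking branch of hexagon patches for an open set of radial kernels, and we deduce the same for a class of reaction--diffusion systems with constant coefficients. In the neural field, the branch passes through stable patches of every large size. We also count the unstable eigenvalues between turning points and locate the turning points to leading order. The proof reduces the equation to a bistable system on a lattice that the pattern itself creates. It controls the elastic deformation of this lattice uniformly in the patch size and connects consecutive patches by a topological argument.
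\end{abstract}


\section{Introduction}

Many spatially extended systems support stationary patterns that fill a bounded region and are surrounded by a stable homogeneous state. When a parameter is varied, these patterns often follow a \textit{snaking} branch: the parameter oscillates in a fixed interval, and the patterned region gains new cells as it does so. We refer to \cite{BHL} for a survey and for applications.

On the line and on cylinders, snaking can be explained by treating the unbounded coordinate as time, so that localized patterns become homoclinic orbits \cite{Avitabile,Beck}. A patch that grows in both directions of the plane has no such coordinate. The best known examples are the hexagon patches that were computed for the Swift--Hohenberg equation in \cite{Lloyd} and for neural field equations in \cite{LT,Rankin}. Their computed branches snake irregularly, with folds near several different parameter values. Whether a branch of this kind can continue forever has remained open.

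Two groups of rigorous results are closest to this question. For the Swift--Hohenberg equation, localized solutions of finite angular truncations were found near onset in \cite{HBL}, and individual nonradial solutions were validated by computer in \cite{CLN}. Very recently, Xie, Wu and Xie \cite{XWX} validated a compact piece of a hexagon branch that contains two folds and along which a patch with seven peaks gains six more. The second group replaces the plane by a lattice. Following computations in \cite{TD}, Bramburger and Sandstede \cite{BS} continued patches on the square lattice through some of their folds, for patches of bounded size and a coupling strength that is small depending on this bound; see \cite{KS} for a related formal analysis. They suggested that lattice models resemble continuum models because a hexagon patch grows on a hidden lattice.

We turn this suggestion into a proof for the neural field equation \cite{Amari}
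\begin{equation}\label{e:nf}
\partial_t u=-u+w*f(u-\mu),\qquad x\in\R^2,
\end{equation}
where $w$ is a radial kernel, $f$ is a sigmoid, and the threshold $\mu$ is the bifurcation parameter. This equation is invariant under all rigid motions of the plane. Three difficulties arise that are absent from \cite{BS}. First, the cells of the pattern can move. Their lattice is an elastic body with a free boundary and corners, and its linearization has no spectral gap that is uniform in its size. Second, new cells must be created in the empty background, at positions that are not known in advance. Third, many cells along a long edge fold at almost the same parameter value, so that no expansion of fixed order can be expected to decide which of them folds first. We obtain the following results:
\begin{compactitem}
\item Neural fields: For an open set of kernels, a single connected set of steady states of (\ref{e:nf}) contains stable hexagon patches of every large size and crosses a fixed parameter interval infinitely often.
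\item Reaction--diffusion systems: The same branch exists in certain systems $\partial_tv=\Delta v+F(v,\mu)$ on $\R^2$ with smooth kinetics.
\end{compactitem}
To our knowledge, this is the first proof of unbounded snaking, for patterns that grow in two directions, in an equation with Euclidean symmetry. Our kernels have two well separated length scales and are chosen to make the mechanism accessible. The Swift--Hohenberg equation is not covered.

We state the results in \S\ref{s:results}, prove them in \S\ref{s:proof}, and discuss open problems in \S\ref{s:disc}.


\section{Main results}\label{s:results}

We pose (\ref{e:nf}) on the space $C_0(\R^2)$ of continuous functions that vanish at infinity. Let $\Lat$ be the triangular lattice spanned by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and let $D_6$ be its point group. The hexagon $H_N\subset\Lat$ consists of the $3N^2+3N+1$ sites that can be reached from the origin in at most $N$ unit steps.

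\begin{hyp}\label{h1}
The function $f$ is smooth and nondecreasing. It vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and equals one on $[\rho,\infty)$ for some $\rho>0$.
\end{hyp}

Fix a smooth nonincreasing function $w_0$ with $w_0(r)=12-\frac23r^2$ for $0\le r\le4$ and $w_0(r)=0$ for $r\ge5$. We consider the kernels
\begin{equation}\label{e:w}
w(x)=\frac1\pi\Big(w_0(|x|)+V(x/\ell)\Big),
\end{equation}
where $\ell$ is large and $V$ is any radial $C^3$ function that is close to a profile $W$ in the norm
\[
\|V\|:=\sup_{x\in\R^2}\,(1+|x|)^8\max_{|\beta|\le3}|\partial^\beta V(x)|.
\]
We write $W(x)$ for $W(|x|)$.

\begin{hyp}\label{h2}
The function $W:[0,\infty)\to\R$ is smooth, has compact support, and satisfies the following:
\begin{compactenum}[(i)]
\item We have $W(r)=-11$ for $r\le\frac12$, and $W(r)\le0$ whenever $|r-1|\ge10^{-3}$.
\item We have $W(1)=\eps>0$ and $W(2\sqrt3)=-\eps/10$. For $r_0\in\{1,2\sqrt3\}$, we have $W''(r_0)<0$, and $W(r)<W(r_0)$ for $0<|r-r_0|\le\frac1{20}$.
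\item For every other length $r_0$ of a nonzero vector in $\Lat$, we have $W(r)=0$ for $|r-r_0|\le\frac1{20}$.
\end{compactenum}
\end{hyp}

Such profiles exist for every $\eps>0$. The kernel is excitatory near the origin, inhibitory further out, weakly excitatory at distance $\ell$, and inhibitory again at distance $2\sqrt3\,\ell$. Near the origin it is close to $\frac1\pi(1-\frac23|x|^2)$. For this quadratic kernel and $\rho\to0$, the set $\{u>\mu\}$ of a steady state can be a disc of area $\pi q$ precisely when $\mu=q(1-q)$. For $0<\mu<\frac14$, a site can therefore be empty or carry a small or a large spot, with
\[
q_\pm(\mu):=\tfrac12\pm\sqrt{\tfrac14-\mu}.
\]
These three states play the role of the three roots of a bistable nonlinearity.

\begin{thm}\label{t1}
Fix $0<\mu_-<\mu_+<\frac14$ and set $J=[\mu_-,\mu_+]$. Let $\eps>0$ be sufficiently small, and let $W$ satisfy Hypothesis~\ref{h2}. Then there are $C,\delta_*>0$ with the following property. Suppose that $0<\delta<\delta_*$, that $w$ is given by (\ref{e:w}) with $\ell\ge1/\delta$ and $\|V-W\|<\delta$, and that $f$ satisfies Hypothesis~\ref{h1} with $\rho\le\delta/\ell^2$. Then the set of $D_6$-invariant steady states $(u,\mu)\in C_0(\R^2)\times(0,\infty)$ of (\ref{e:nf}) contains pairwise disjoint continuous arcs $\gamma_j=\{(u_j(\mu),\mu):\mu\in J\}$ and compact connected sets $\mathcal T_j$, for $j=0,1,2,\ldots$, such that:
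\begin{compactitem}
\item Snaking: The set $\mathcal T_j$ contains an end point of $\gamma_j$ and an end point of $\gamma_{j+1}$. For even $j$, it lies in $\{\mu\le\mu_-\}$, and $\min_{\mathcal T_j}\mu\in[\eps,5\eps]$. For odd $j$, it lies in $\{\mu\ge\mu_+\}$, and $\max_{\mathcal T_j}\mu\in[\frac14,\frac14+2\eps]$. Each $\mathcal T_j$ contains a point at which the linearization on $D_6$-invariant functions is not invertible.
\item Growth: There are indices $0=j_{10}<j_{11}<\ldots$ with $j_{N+1}-j_N\ge N-2$ for which the following holds. For $j_N\le j\le j_{N+1}$, the set $\{u_j(\mu)>\mu\}$ is a disjoint union of convex spots indexed by a set $A$ with $H_N\subset A\subset H_{N+1}$. The spots have their maxima at points $\ell y_a$ with
\[
|(y_a-y_b)-(a-b)|\le C\sqrt\delta\,|a-b|,\qquad a,b\in A.
\]
Each spot is either large, with area $\pi q_+(\mu)+\rmO(\eps)$, or small, with area $\pi q_-(\mu)+\rmO(\eps)$. For $j=j_N$, we have $A=H_N$, and all spots are large.
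\item Stability: The spectrum of the linearization about $u_j(\mu)$ on $C_0(\R^2)$ is real. The number of positive eigenvalues equals the number of small spots, and zero is a semisimple eigenvalue of multiplicity three. In particular, for each $N\ge10$ and $\mu\in J$, the patch $u_{j_N}(\mu)$ is asymptotically stable up to rigid motions.
\end{compactitem}
\end{thm}

Thus $\gamma_0\cup\mathcal T_0\cup\gamma_1\cup\mathcal T_1\cup\ldots$ is one connected branch in the sense of global bifurcation theory, and it exists for a single choice of $w$ and $f$. We do not claim that the turning sets $\mathcal T_j$ are smooth curves. Their extreme parameter values are given more precisely in (\ref{e:turn}). Since the admissible kernels form an open set, the result also applies to local equations.

\begin{cor}\label{c1}
There are an integer $n$, constants $c_1,\ldots,c_n$, and a function $f$ as in Hypothesis~\ref{h1} such that the reaction--diffusion system
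\begin{equation}\label{e:rd}
\partial_tv_1=\Delta v_1-v_1+f\Big(\sum_{i=1}^nc_iv_i-\mu\Big),\qquad
\partial_tv_i=\Delta v_i-v_i+v_{i-1}\quad(2\le i\le n)
\end{equation}
on $\R^2$ has a branch of smooth, exponentially localized, $D_6$-invariant steady states with the snaking and growth properties of Theorem~\ref{t1}, where $u=\sum_ic_iv_i$.
\end{cor}


\section{Proof of Theorem~\ref{t1}}\label{s:proof}

We fix $N\ge10$ and connect the patch $H_N$ to the patch $H_{N+1}$. In \S\ref{s3.1}, we describe a patch by the masses, shapes, and positions of its spots. The view of spots as interacting particles is classical; see, for instance, \cite{EMN}. We estimate the elastic response of the patch in \S\ref{s3.2} and analyze single spots in \S\ref{s3.3}. These estimates are combined into a fixed-point problem in \S\ref{s3.4}. We construct the arcs in \S\ref{s3.5}, connect them in \S\ref{s3.6}, and determine their stability in \S\ref{s3.7}. Corollary~\ref{c1} is proved in \S\ref{s3.8}.

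The positive constants $C,c$ may depend on $J$, $\eps$, and $W$, but not on $N$ or $\delta$. We write $o(1)$ for quantities that tend to zero as $\delta\to0$, uniformly in $N$ and all other variables. The constants in $\rmO(\eps^k)$ depend only on $J$, provided $\delta$ is small.


\subsection{States and norms}\label{s3.1}

Set $\Lambda=H_{N+1}$. We call $H_N$ the \textit{core} and $P=\Lambda\setminus H_N$ the \textit{rim}, and write $d(a)=1+\operatorname{dist}(a,P)$ and $\jb e=1+|e|$. A \textit{bond} is a pair of sites at distance $1$ (short) or $2\sqrt3$ (long). We will often use the following fact.
\begin{compactitem}
\item[(G)] Every site of $\Lambda$ has two bonds of equal length that enclose an angle of $60^\circ$ and end in the core.
\end{compactitem}
These bonds are long for the six corners of the rim and short for all other sites.

Hypothesis~\ref{h2} gives $\nabla W(e)=0$ for all $e\in\Lat$. The matrix $K(e):=-\nabla^2W(e)$ equals $|W''(|e|)|\,ee^T/|e|^2$ if $|e|\in\{1,2\sqrt3\}$ and vanishes for all other $e\in\Lat$. For $e\in\Lat$ and $|\xi|\le C\sqrt\delta\jb e$, Taylor's theorem gives
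\begin{equation}\label{e:V}
\begin{aligned}
|V(e+\xi)-W(e)|+|\nabla V(e+\xi)+K(e)\xi|&\le C\delta\jb e^{-8},\\
|\nabla V(e+\xi)|+|\nabla^2V(e+\xi)+K(e)|&\le C\sqrt\delta\jb e^{-8},\qquad
|\nabla^3V(e+\xi)|\le C\jb e^{-8}.
\end{aligned}
\end{equation}

We extend functions $g$ on $\Lambda$ by zero and define the Morrey norm $\|\cdot\|_M$ and the operator $\mathcal S$ by
\[
\|g\|_M^2:=\sup_{a\in\Lat,\;r\ge1}\ \frac1r\sum_{|b-a|\le r}|g_b|^2,\qquad
(\mathcal Sg)_a:=\sum_b\jb{a-b}^{-4}|g_b|.
\]
This norm is translation invariant and dominates the supremum norm. It tolerates boundary layers, since $\|1/d\|_M\le C$. The operator $\mathcal S$ is bounded with respect to both $\|\cdot\|_M$ and the $\ell^2$-norm $\|\cdot\|_2$. For $\phi:\Lambda\to\R^2$, we set
\[
D\phi(a):=\max\{|\phi_a-\phi_b|:\ b\in H_N,\ |a-b|=1\}.
\]

A \textit{state} is a $D_6$-equivariant family $X=(q_a,\nu_a,z_a)_{a\in\Lambda}$. The mass $q_a$ lies in $[\frac12,2]$ on the core and in $[0,2]$ on the rim. The shape $\nu_a$ is a probability measure on the disc $B=\{|x|\le2\}$, and $z_a\in\R^2$ is a displacement. We compare shapes in the norm $|\nu-\nu'|:=\sup\{\int\psi\,d(\nu-\nu'):\operatorname{Lip}\psi\le1\}$. The state $X$ represents the function
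\[
u_X:=w*\sum_{b\in\Lambda}m_b,\qquad m_b:=\pi q_b\,\nu_b(\,\cdot-\ell y_b),\qquad y_b:=b+z_b.
\]
A \textit{uniform state} is a family $(\bar q,\bar\nu,\alpha a)_{a\in\Lat}$ on the whole lattice, where $\bar q\in[\frac12,2]$, the measure $\bar\nu$ is $D_6$-invariant, and $|\alpha|\le\sqrt\delta$. Let $\mathcal K$ be the set of states for which there is a uniform state such that, on $\Lambda$,
\begin{equation}\label{e:K}
\|q-\bar q\|_M\le M_1,\qquad\|\nu-\bar\nu\|_M\le M_2,\qquad\|D(z-\alpha\,\mathrm{id})\|_M\le\sqrt\delta.
\end{equation}
The constants $M_1,M_2$ will be chosen in Lemma~\ref{l:map}, independently of $N$ and $\delta$. Equivariance gives $z_0=0$, so $\mathcal K$ is nonempty, convex, and compact.

Any two sites $a\ne b$ of $\Lambda$ are joined by a path of at most $C|a-b|$ unit steps that has at least one vertex, and all its interior vertices, in the core. Hence all states in $\mathcal K$ satisfy
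\begin{equation}\label{e:strain}
|z_a-z_b|\le C\sqrt\delta\,|a-b|.
\end{equation}
With $D_q\phi(a):=\sqrt{q_a}\,D\phi(a)$, the same paths give
\begin{equation}\label{e:path}
q_aq_b|\phi_a-\phi_b|\le C\sum_{|a'-a|\le C|a-b|}D_q\phi(a').
\end{equation}
Finally, if $|g_{ab}|\le\jb{a-b}^{-8}\sum_{|a'-a|\le C|a-b|}g_{a'}$ for a function $g\ge0$, then interchanging sums gives
\begin{equation}\label{e:sum}
\sum_b|g_{ab}|\le C(\mathcal Sg)_a,\qquad
\sum_{a,b}q_aq_b|g_{ab}|\,|\phi_a-\phi_b|\le C\sum_a(\mathcal Sg)_a\,D_q\phi(a).
\end{equation}


\subsection{An elastic estimate that is uniform in the patch size}\label{s3.2}

For the masses $q$ of a state in $\mathcal K$, define
\[
\mathcal B(\zeta,\phi):=\frac12\sum_{a,b\in\Lambda}q_aq_b\,(\phi_a-\phi_b)^TK(a-b)(\zeta_a-\zeta_b).
\]
Interpolate $\phi$ linearly on the unit triangles of the core, and let $\Omega$ be the mean of the skew part of its gradient. On each triangle, the elongations of the three edges determine the symmetric part of the gradient. Korn's inequality on a regular hexagon, whose constant is invariant under dilations, therefore gives $\|\nabla\phi-\Omega\|_{L^2}^2\le C\mathcal B(\phi,\phi)$. By (G), the value $q_aD\phi(a)^2$ at a rim site is controlled by the terms of $\mathcal B$ that involve $a$ and by nearby gradients in the core. We conclude that
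\begin{equation}\label{e:korn}
\|D_q\phi\|_2^2\le C\mathcal B(\phi,\phi)
\end{equation}
whenever $\Omega=0$, and in particular for equivariant $\phi$. The inequality also holds if $\phi$ is supported in a disc of radius $N/5$. Indeed, $\nabla\phi$ then vanishes on a fixed fraction of the hexagon, so that $N^2|\Omega|^2\le C\mathcal B(\phi,\phi)$.

An $\ell^2$-estimate is not sufficient for our purposes, because the forces act along a boundary of length proportional to $N$. We improve it with the compactness method of Avellaneda and Lin \cite{AL}. We need the following local form of the $H^2$-regularity of the traction problem in convex polygons \cite{Grisvard}; see also \cite{BrSu}.
\begin{compactitem}
\item[(R)] Let $\Pi$ be the plane, a half-plane, or a sector of opening $120^\circ$, with $0\in\Pi$, and let $B_r$ be the disc of radius $r$ about the origin. Fix positive Lam\'e constants. If $h\in H^1(\Pi\cap B_{1/2})$ is a weak solution of the homogeneous Lam\'e system with zero traction on $\partial\Pi$, then $\|\nabla h\|_{H^1(\Pi\cap B_{1/4})}\le C\|\nabla h\|_{L^2(\Pi\cap B_{1/2})}$.
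\end{compactitem}
A covering argument shows that $C$ does not depend on the position of $\Pi$.

\begin{lem}\label{l:el}
Suppose that $\zeta:\Lambda\to\R^2$ is equivariant, that $g\ge0$, and that $|\mathcal B(\zeta,\phi)|\le\sum_ag_aD_q\phi(a)$ for all $\phi:\Lambda\to\R^2$. Then $\|D_q\zeta\|_M\le C\|g\|_M$.
\end{lem}

\begin{proof}
We may assume that $\|g\|_M\le1$ and prove that $\|D_q\zeta\|_M\le C$. Taking $\phi=\zeta$ and using (\ref{e:korn}), we obtain $\|D_q\zeta\|_2^2\le C\|g\|_2^2\le CN$. Fix $a_0\in\Lambda$ and set $\mathcal E(r)=\sum_{|a-a_0|\le r}D_q\zeta(a)^2$. We claim that there are constants $\lambda\in(0,\frac1{20})$, $C_0$, and $r_0$ with
\begin{equation}\label{e:step}
\mathcal E(\lambda r)\le\frac\lambda2\max\{\mathcal E(r),C_0r\}\qquad\text{for }r_0\le r\le N/10.
\end{equation}
Since $\mathcal E(r)\le Cr$ for $r\ge\lambda N/10$, iterating (\ref{e:step}) gives $\mathcal E(r)\le Cr$ for $r\ge\lambda r_0$. By monotonicity, this extends to all $r\ge1$, which proves the lemma.

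Fix $\lambda$ and suppose that (\ref{e:step}) fails along a sequence with $C_0\to\infty$ and $r\to\infty$. After multiplying $\zeta$ and $g$ by a constant, we have
\[
\mathcal E(r)\le1,\qquad\mathcal E(\lambda r)>\frac\lambda2,\qquad\sum_{|a-a_0|\le r}g_a^2\to0.
\]
Rescale space by $x=(a-a_0)/r$. Since $r\le N/10$, the unit disc meets at most two sides of the rescaled core, and these are adjacent. Along a subsequence, and up to translations that tend to zero, the rescaled core therefore agrees in $B_{3/4}$ with a fixed set $\Pi$ as in (R). We subtract constants from $\zeta$, as equivariance is no longer needed. The rescaled interpolants then converge, weakly in $H^1(\Pi\cap B_{3/4})$ and strongly in $L^2$, to a function $h$ with $\|\nabla h\|_{L^2}\le C$ and mean zero on $\Pi\cap B_{3\lambda}$. By (\ref{e:K}), the mean square of $q-\bar q$ over the disc is at most $C/r$. Hence we may also assume that $q$ converges in mean square to a positive constant.

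Take $\phi_a=\psi((a-a_0)/r)$ with $\psi\in C_c^\infty(B_{1/2},\R^2)$. Then $\|D_q\phi\|_2$ is bounded, so $\mathcal B(\zeta,\phi)\to0$. The bonds within a bounded distance of the rim contribute at most $Cr^{-1/2}$ to $\mathcal B(\zeta,\phi)$, by the Cauchy--Schwarz inequality. Passing to the limit in the other terms, we find
\[
\int_\Pi\sum_{e\in\Lat}(\nabla\psi\,e)^TK(e)\,\nabla h\,e\;dx=0.
\]
Summation over the six directions of each bond length shows that the integrand is a positive multiple of $\operatorname{div}h\operatorname{div}\psi+2\nabla^sh:\nabla^s\psi$, where $\nabla^s$ is the symmetric gradient. Thus (R) applies. The embedding $H^1\subset L^8$ and the inequalities of H\"older and Poincar\'e give
\[
\int_{\Pi\cap B_{3\lambda}}|\nabla h|^2\le C\lambda^{3/2},\qquad
\int_{\Pi\cap B_{3\lambda}}|h|^2\le C\lambda^{7/2},
\]
where $C$ is independent of $\lambda$.

Let $\chi$ be a cutoff function that equals one for $|a-a_0|\le\frac32\lambda r$, vanishes for $|a-a_0|\ge2\lambda r$, and has Lipschitz constant $C/(\lambda r)$. We have the identity
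\[
\mathcal B(\chi\zeta,\chi\zeta)=\mathcal B(\zeta,\chi^2\zeta)+\frac12\sum_{a,b}q_aq_b(\chi_a-\chi_b)^2\zeta_a^TK(a-b)\zeta_b.
\]
By (\ref{e:korn}), the left-hand side is at least $c\,\mathcal E(\lambda r)$. The last sum is at most $C(\lambda r)^{-2}\sum_{|a-a_0|\le2\lambda r+4}q_a|\zeta_a|^2$. At a rim site $a$ with a core neighbor $b$, we have $q_a|\zeta_a|^2\le C(|\zeta_b|^2+D_q\zeta(a)^2)$. The upper limit of this bound is therefore at most $C\lambda^{-2}\int_{\Pi\cap B_{3\lambda}}|h|^2\le C\lambda^{3/2}$. The same estimates show that $\|D_q(\chi^2\zeta)\|_2$ is bounded, so $\mathcal B(\zeta,\chi^2\zeta)\to0$. We arrive at $\lambda/2\le C\lambda^{3/2}$, which is false if $\lambda$ was chosen small enough.
\end{proof}


\subsection{Single spots}\label{s3.3}

The definitions in this subsection apply to states in $\mathcal K$ and to uniform states. They use (\ref{e:strain}) but not the constants $M_1,M_2$. For $x\in B$, we have
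\begin{equation}\label{e:U}
\begin{aligned}
U_a(x)&:=u_X(\ell y_a+x)=q_a\int\big(1-\tfrac23|x-x'|^2\big)\,d\nu_a(x')+I_a(x),\\
I_a(x)&:=11q_a+\sum_bq_b\int V\Big(y_a-y_b+\frac{x-x'}\ell\Big)\,d\nu_b(x').
\end{aligned}
\end{equation}
Set $p_a(x)=I_a(x)-I_a(0)-\nabla I_a(0)\cdot x$ and $\varphi_a(x)=\frac23q_a|x|^2-p_a(x)$, so that
\begin{equation}\label{e:Uphi}
U_a(x)=U_a(0)+\nabla U_a(0)\cdot x-\varphi_a(x).
\end{equation}
By (\ref{e:V}), we have $\ell^2\nabla^2p_a=-\sum_bq_bK(a-b)+o(1)$. With $\kappa_a:=q_a+\ell^{-2}$, property (G) then gives
\begin{equation}\label{e:convex}
c\kappa_a\le\nabla^2\varphi_a\le C\kappa_a\quad\text{on }B,\qquad\text{while}\quad\rho\le\delta\kappa_a.
\end{equation}
The function $t\mapsto\int_Bf(t-\varphi_a)\,dx$ increases strictly on $[0,\max_B\varphi_a]$, from zero to $4\pi-o(1)$. There is therefore a unique $t_a\ge0$ with $\int_Bf(t_a-\varphi_a)\,dx=\pi q_a$. We define a new shape $\hat\nu_a$ and a threshold $\tau_a$ by
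\[
\hat\nu_a:=\frac{f(t_a-\varphi_a(x))\,dx}{\pi q_a},\qquad
\tau_a:=q_a\int\big(1-\tfrac23|x|^2\big)\,d\hat\nu_a+I_a(0)-t_a.
\]
If $q_a=0$, we let $\hat\nu_a$ be the point mass at the origin. Finally, we define $\sigma_a$ and $R_a$ by
\begin{equation}\label{e:tau}
\tau_a=q_a(1-q_a)+\sigma_a,\qquad\sigma_a=\eps h_a+R_a,\qquad
h_a:=\sum_{|b-a|=1}q_b-\frac1{10}\sum_{|b-a|=2\sqrt3}q_b.
\end{equation}

To compare two states $X$ and $X'$, put $\Delta_b=|q_b-q_b'|+|\nu_b-\nu_b'|+D(z-z')(b)$, except that $\Delta_b=0$ if $q_b=q_b'=0$. If $X'$ is uniform, we also put $\Delta_b=1$ for $b\notin\Lambda$.

\begin{lem}\label{l:spot}
The quantities $t_a$, $\hat\nu_a$, and $\tau_a$ depend continuously on the state and satisfy the following:
\begin{compactenum}[(i)]
\item We have $t_a=\frac23q_a^2+o(1)\kappa_a$ and $R_a=o(1)$. The measure $\hat\nu_a$ is supported in $\{|x|^2\le q_a+o(1)\}$, and its distance from the normalized area measure on the disc $\{|x|^2\le q_a\}$ is $o(1)$.
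\item If $q_a,q_a'\ge\mu_-/2$, then $|R_a-R_a'|\le o(1)(\mathcal S\Delta)_a$ and $|\hat\nu_a-\hat\nu_a'|\le C|q_a-q_a'|+o(1)(\mathcal S\Delta)_a$.
\end{compactenum}
\end{lem}

\begin{proof}
Continuity is clear where $q_a>0$. As $q_a\to0$, we have $t_a\to0$, since $f$ is positive on $(0,\infty)$. The support of $\hat\nu_a$ then shrinks to the origin by (\ref{e:convex}), which gives continuity at $q_a=0$.

For (i), note that $f(t_a-\varphi_a)$ lies between the indicator functions of $\{\varphi_a\le t_a-\rho\}$ and $\{\varphi_a<t_a\}$. If $q_a\ge1/\ell$, then $\varphi_a=q_a(\frac23+o(1))|x|^2$ and $\rho=o(1)q_a$. Comparing areas gives $t_a=q_a(\frac23q_a+o(1))$, and both sets lie between discs of squared radius $q_a\pm o(1)$. If $q_a\le1/\ell$, then (\ref{e:convex}) gives $t_a\le C\kappa_aq_a+\rho=o(1)\kappa_a$, and the support of $\hat\nu_a$ has radius $o(1)$. This proves the statements about $t_a$ and $\hat\nu_a$, and it shows that $\int|x|^2d\hat\nu_a=\frac12q_a+o(1)$. Now write
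\[
R_a=\Big[q_a\int\big(1-\tfrac23|x|^2\big)\,d\hat\nu_a-t_a-q_a(1-q_a)\Big]+\big[I_a(0)-\eps h_a\big].
\]
We have just shown that the first bracket is $o(1)$. The second equals $\sum_bq_b\int\big(V(y_a-y_b-x'/\ell)-W(a-b)\big)\,d\nu_b(x')$, which is $o(1)$ by (\ref{e:V}).

For (ii), the estimates (\ref{e:V}) and (\ref{e:sum}) show that the second bracket changes by at most $C\sqrt\delta(\mathcal S\Delta)_a$, and that $\|p_a-p_a'\|_{C^2(B)}\le C\ell^{-2}(\mathcal S\Delta)_a$. The first bracket and $\hat\nu_a$ depend only on $(q,p)=(q_a,p_a)$. We have $f(t-\varphi)=\int_0^\rho\mathbf 1_{\{\varphi<t-s\}}f'(s)\,ds$, where $f'(s)\,ds$ is a probability measure. For $q\ge\mu_-/2$, small $p\in C^2(B)$, and $t$ near $\frac23q^2$, the set $\{\varphi<t-s\}$ is bounded by a graph in polar coordinates. By the implicit function theorem, this graph is $C^1$ in $(q,p,t-s)$, with uniformly continuous derivatives. Hence the mass and the second moment of $f(t-\varphi)\,dx$, together with their first derivatives in $(q,p,t)$, converge uniformly to their values for $p=0$ and $\rho=0$ as $\delta\to0$. In this limit, the $t$-derivative of the mass is $3\pi/(2q)$, and the first bracket vanishes identically in $q$. The first bracket therefore has $q$-derivative $o(1)$ and a bounded $p$-derivative, and $\hat\nu_a$ is Lipschitz continuous in $(q,p)$. This proves (ii).
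\end{proof}

From now on, $\delta$ is so small that $|R_a|\le\eps^2$. In particular, $|\sigma_a|\le14\eps$.


\subsection{The fixed-point problem}\label{s3.4}

The force between two spots and its nonlinear part are
\[
F_{ab}:=\iint\nabla V\Big(y_a-y_b+\frac{x-x'}\ell\Big)\,d\nu_a(x)\,d\nu_b(x'),\qquad
G_{ab}:=F_{ab}+K(a-b)(z_a-z_b).
\]
Both are antisymmetric in $(a,b)$. By (\ref{e:V}) and $1/\ell\le\delta$, we have $|F_{ab}|\le C\sqrt\delta\jb{a-b}^{-8}$ and $|G_{ab}|\le C\delta\jb{a-b}^{-8}$. For two states, we also have
\begin{equation}\label{e:G}
|G_{ab}-G'_{ab}|\le C\jb{a-b}^{-8}\Big(\sqrt\delta\,|(z-z')_a-(z-z')_b|+\delta|\nu_a-\nu_a'|+\delta|\nu_b-\nu_b'|\Big).
\end{equation}
Let $\hat z$ be the equivariant solution of the linear system
\begin{equation}\label{e:lin}
\sum_bq_bK(a-b)(\hat z_a-\hat z_b)=\sum_bq_bG_{ab},\qquad a\in\Lambda.
\end{equation}
This is a square system on the space of equivariant functions. A solution of the homogeneous system vanishes where $q_a>0$ by (\ref{e:korn}), and then at all other sites by (G). Hence $\hat z$ exists, is unique, and is continuous in $X$. Next, let
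\[
Q(t):=\tfrac12+\sqrt{\max\{\tfrac14-t,\ \eps/100\}},
\]
which is a truncation of $q_+$ with Lipschitz constant $5\eps^{-1/2}$. We define
\[
\hat q_a:=Q(\mu-\sigma_a)\quad(a\in H_N),\qquad
\hat q_a:=\min\{2,\max\{0,q_a+\tau_a-\mu\}\}\quad(a\in P),
\]
and set $T_\mu X:=(\hat q,\hat\nu,\hat z)$.

\begin{lem}\label{l:map}
There are constants $M_1,M_2$ such that, for all small $\delta$ and all $N\ge10$, the map $(\mu,X)\mapsto T_\mu X$ is continuous from $[-1,1]\times\mathcal K$ into $\mathcal K$. This remains true if $\hat q|_P$ is replaced by any other continuous equivariant rule with values in $[0,2]$.
\end{lem}

\begin{proof}
Continuity, equivariance, and the ranges of the masses are clear. Let $X\in\mathcal K$, and let $(\bar q,\bar\nu,\alpha)$ be a uniform state as in (\ref{e:K}). Applying the formulas for the core to this uniform state gives a mass $\bar q^*\in[\frac12,2]$ and an invariant shape $\bar\nu^*$. We compare $\hat q$ and $\hat\nu$ with these. The corresponding function $\Delta$ satisfies $\|(\mathcal S\Delta)|_\Lambda\|_M\le C(1+M_1+M_2)$, since the sites outside $\Lambda$ contribute at most $Cd^{-2}$ to $\mathcal S\Delta$.

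For the sites within distance $4$ of the rim, we use only that the masses are bounded. These sites contribute at most an absolute constant $C_1$ to $\|\hat q-\bar q^*\|_M$. All other sites lie in the core and have their twelve bonds in $\Lambda$. Lemma~\ref{l:spot}(ii) therefore gives
\[
\|\hat q-\bar q^*\|_M\le C_1+60\sqrt\eps\,M_1+o(1)(1+M_1+M_2),\qquad
\|\hat\nu-\bar\nu^*\|_M\le C_2(1+M_1)+o(1)(1+M_1+M_2),
\]
where $C_2$ does not depend on $M_1,M_2$. We may assume that $60\sqrt\eps\le\frac14$. The choices $M_1=2C_1$ and $M_2=C_2(1+M_1)+1$ then give the first two bounds in (\ref{e:K}).

It remains to estimate $\hat z$. Let $\bar G(e)$ be the value of $G_{b+e,b}$ in the uniform state. The matrices $\sum_e\bar G(e)e^T$ and $\sum_eK(e)ee^T$ commute with $D_6$, so they are multiples of the identity, and the second is positive. We can thus choose a scalar $\hat\alpha$ with $|\hat\alpha|\le C\delta$ such that $\Gamma(e):=\bar G(e)-\hat\alpha K(e)e$ satisfies
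\begin{equation}\label{e:stress}
\sum_{e\in\Lat}\Gamma(e)e^T=0,\qquad|\Gamma(e)|\le C\delta\jb e^{-8}.
\end{equation}
In other words, a dilation removes the stress in the bulk. By (\ref{e:lin}), the function $\zeta=\hat z-\hat\alpha\,\mathrm{id}$ satisfies
\[
\mathcal B(\zeta,\phi)=\frac12\sum_{a,b}q_aq_b\big(G_{ab}-\bar G(a-b)\big)\cdot(\phi_a-\phi_b)
+\frac12\sum_{a,b}q_aq_b\,\Gamma(a-b)\cdot(\phi_a-\phi_b)
\]
for all $\phi$. We will bound both sums by $\sum_ag_aD_q\phi(a)$ with $\|g\|_M\le C\delta$. For the first sum, this follows from (\ref{e:sum}), (\ref{e:G}), and (\ref{e:K}), with $g=C\sqrt\delta\,\mathcal SD(z-\alpha\,\mathrm{id})+C\delta\,\mathcal S(\nu-\bar\nu)$.

For the second sum, write $e=n_1(e)e_1+n_2(e)e_2$ in a basis of unit vectors of $\Lat$. Join $b$ to $b+e$ by the path that first makes its steps $\pm e_1$ and then its steps $\pm e_2$. Call the pair $(b+e,b)$ \textit{interior} if this path lies in the core. In (\ref{e:path}), a pair that is not interior involves only sites $a'$ with $d(a')\le C|e|$. These pairs therefore contribute at most $C\delta d^{-4}$ to $g$. In the interior pairs, we replace $q_aq_b$ by $\bar q^2$, at the cost of adding $C\delta\,\mathcal S(q-\bar q)$ to $g$. We then expand $\phi_{b+e}-\phi_b$ along the path. If all pairs were interior, the coefficient of $\phi_{a'+e_i}-\phi_{a'}$ would be $\frac12\bar q^2\sum_en_i(e)\Gamma(e)$. This vanishes by (\ref{e:stress}), because $n_i$ is linear. The pairs that are missing from this coefficient have $|e|\ge d(a')/C$, so the actual coefficient is at most $C\delta d(a')^{-4}$.

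Lemma~\ref{l:el} now gives $\|D_q\zeta\|_M\le C\delta$. This controls $D\zeta$ on the core. At a rim site $a$ with a core neighbor $a'$, equation (\ref{e:lin}) gives
\[
\Big|\sum_bq_bK(a-b)(\zeta_a-\zeta_{a'})\Big|\le\Big|\sum_bq_bK(a-b)(\zeta_b-\zeta_{a'})\Big|+C\delta\le C\delta,
\]
where we used (\ref{e:path}). Hence $D\zeta(a)\le C\delta$ by (G), however small $q_a$ may be. Since the indicator function of the rim has bounded Morrey norm, we obtain $\|D\zeta\|_M\le C\delta\le\sqrt\delta$. Thus $T_\mu X$ satisfies (\ref{e:K}) with the uniform state $(\bar q^*,\bar\nu^*,\hat\alpha)$. On the rim, we used only that $\hat q_a\in[0,2]$.
\end{proof}

Let $\mathcal F\subset\mathcal K\times[-1,1]$ be the compact set of pairs $(X,\mu)$ with $T_\mu X=X$. No rim mass equals two on $\mathcal F$, since this would require $\tau_a\ge\mu\ge-1$. Hence each point of $\mathcal F$ satisfies $\nu=\hat\nu$ and
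\begin{equation}\label{e:fp}
\begin{array}{ll}
\sum_bq_bF_{ab}=0&\text{for }a\in\Lambda,\\[2pt]
q_a=Q(\mu-\sigma_a)&\text{for }a\in H_N,\\[2pt]
\tau_a\le\mu,\text{ with equality if }q_a>0,\quad&\text{for }a\in P.
\end{array}
\end{equation}
We define the sets of active and of large sites by
\[
A:=\{a:q_a>0\},\qquad L:=\{a:q_a>\tfrac12\}.
\]
Both contain the core. If $\mu\ge\mu_-$, then (\ref{e:tau}) shows that all active masses are at least $\mu_-/2$, so $A$ is locally constant on this part of $\mathcal F$. If $\mu\le\mu_+$, then no mass equals $\frac12$, so $L$ is locally constant there.


\subsection{Continuation for $\mu\in J$}\label{s3.5}

For $\mu\in J$, we label each rim site by $0$, $-$, or $+$ according to whether it lies outside $A$, in $A\setminus L$, or in $L$. Core sites carry the label $+$. The sites with label $\pm$ have $q_a=q_\pm(\mu)+\rmO(\eps)$.

\begin{lem}\label{l:arc}
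For each $D_6$-invariant labeling of the rim and each $\mu\in J$, the map $T_\mu$ has exactly one fixed point with this labeling, and this fixed point is continuous in $\mu$. The labeling $+$ at level $N$ and the labeling $0$ at level $N+1$ give the same function $u_X$.
\end{lem}

\begin{proof}
Replace $\hat q_a$ on the rim by $0$, $1-Q(\mu-\sigma_a)$, or $Q(\mu-\sigma_a)$ for the labels $0$, $-$, and $+$, respectively. Since $\mu\in J$ and $|\sigma_a|\le14\eps$, the fixed points of the modified map are exactly the fixed points of $T_\mu$ with the given labeling. One exists by Lemma~\ref{l:map} and Schauder's theorem.

Let $X$ and $X'$ be two such fixed points, and take all norms over their common active set. Lemma~\ref{l:spot}(ii) gives
\[
\|q-q'\|_2\le60\sqrt\eps\,\|q-q'\|_2+o(1)\|\Delta\|_2,\qquad
\|\nu-\nu'\|_2\le C\|q-q'\|_2+o(1)\|\Delta\|_2.
\]
Subtracting the two force balances in (\ref{e:fp}) gives
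\[
\mathcal B(z-z',\phi)=\frac12\sum_{a,b}\Big(q_aq_b(G_{ab}-G'_{ab})+(q_aq_b-q_a'q_b')F'_{ab}\Big)\cdot(\phi_a-\phi_b).
\]
We take $\phi=z-z'$ and obtain $\|D(z-z')\|_2\le C\sqrt\delta\|\Delta\|_2$ from (\ref{e:sum}), (\ref{e:korn}), and (\ref{e:G}). Together, these estimates show that $\Delta=0$. At an inactive site, $\nu_a$ is the point mass. The force balance there says that $z_a$ is a critical point of a function that is strictly concave on the convex set defined by (\ref{e:strain}), so $z_a$ is also unique. Continuity in $\mu$ follows from uniqueness and compactness.

The uniqueness argument for the active sites used only (\ref{e:strain}), equivariance, and the equations at these sites. It therefore also proves the last statement.
\end{proof}


\subsection{Continuation through the turning points}\label{s3.6}

A fixed point need not give a steady state: the truncation in $Q$ could be active, or $u_X$ could exceed the threshold away from $\Lambda$. We exclude both possibilities by counting neighbors, as is done for the lattice folds in \cite{BS,KS}. For $E\subset\Lambda$, define the score
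\[
\sco_E(a):=\#\{b\in E:|b-a|=1\}-\tfrac1{10}\#\{b\in E:|b-a|=2\sqrt3\}.
\]
To name the rim sites, place a corner of the core at the origin, with the adjacent side along the positive horizontal axis and the core below it. Each $D_6$-orbit in $P$ then contains exactly one of the sites $s_i=(i-\frac12,\frac{\sqrt3}2)$ with $0\le i\le\frac{N+1}2$. The site $s_0$ is a corner of the rim.

\begin{lem}\label{l:score}
Let $E$ be $D_6$-invariant, with $H_N\subset E\subset\Lambda$.
\begin{compactenum}[(i)]
\item If $E\ne H_N$, then $\min_{E\cap P}\sco_E\le3$ and $\min_{E\cap P}\sco_E\le\min_{H_N}\sco_E-\frac1{10}$.
\item If $E\ne H_N,\Lambda$, then $\max_{P\setminus E}\sco_E\ge2.4$, and each maximizer is adjacent to a site of $E\cap P$.
\item If $E=H_N$, then $\max_P\sco_E\ge1.8$, and the maximizers lie in the orbits of $s_1$ and $s_2$.
\end{compactenum}
\end{lem}

\begin{proof}
The rim is a cycle. Its corners have one neighbor in the core, and its other sites have two. The only long bonds of $s_i$ that can end in $\Lambda$ lead to $s_i+(0,-2\sqrt3)$ and $s_i+(\pm3,-\sqrt3)$. For $i\ge3$, all three of these sites lie in the core. For $i=2$, two lie in the core, and the third is a mirror image of $s_2$. For $i=1$, two lie in the core. This proves (iii).

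For (ii), some $s\in P\setminus E$ is adjacent to $E\cap P$. It has at least three neighbors in $E$; if $s$ is a corner, this follows from reflection symmetry. Thus $\sco_E(s)\ge2.4$. Any site with such a score has three neighbors in $E$, so one of them lies in the rim.

For (i), the set $E\cap P$ contains a corner or the end of a chain of rim sites, and either has score at most $3$. A core site with at least four neighbors in $E$ has score at least $3.4$. The only other core sites are the corners of the core, in the case $s_0,s_1\notin E$. A corner of the core has exactly two long bonds in $\Lambda$, so its score is then $2.8$. In this case, let $i\ge2$ be minimal with $s_i\in E$. This site has at most three short bonds and exactly three long bonds in $E$, so $\sco_E(s_i)\le2.7$.
\end{proof}

The scores determine $\sigma_a$ at both ends of the parameter range. Suppose first that $(X,\mu)\in\mathcal F$ has $A\ne H_N$ and $\mu\ge\frac14-20\eps$. An active rim site shows that $\mu\le\frac14+14\eps$. All active masses are then $\frac12+\rmO(\sqrt\eps)$, and we obtain
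\begin{equation}\label{e:right}
\sigma_a=\tfrac\eps2\sco_A(a)+\rmO(\eps^{3/2}),\qquad
\mu\le\tfrac14+\tfrac\eps2\min_{A\cap P}\sco_A+\rmO(\eps^{3/2}).
\end{equation}
Suppose next that $L\ne\Lambda$ and $\mu\le20\eps$. For $s\in P\setminus L$, we have $\mu\ge\tau_s\ge\sigma_s\ge-14\eps$. The masses are then $1+\rmO(\eps)$ on $L$ and $\rmO(\eps)$ elsewhere, and we obtain
\begin{equation}\label{e:left}
\sigma_a=\eps\sco_L(a)+\rmO(\eps^2),\qquad
\mu\ge\eps\max_{P\setminus L}\sco_L-\rmO(\eps^2).
\end{equation}

\begin{lem}\label{l:steady}
Let $(X,\mu)\in\mathcal F$. Assume that $A\ne H_N$ if $\mu>\mu_+$, and that $L\ne\Lambda$ if $\mu<\mu_-$. Then $\mu\ge\eps$ and $f(u_X-\mu)=\sum_am_a$. In particular, $u_X\in C_0(\R^2)$ is a steady state of (\ref{e:nf}).
\end{lem}

\begin{proof}
The bound $\mu\ge\eps$ follows from (\ref{e:left}) and Lemma~\ref{l:score}. If the truncation in $Q$ were active at a core site $a$, then $\mu>\frac14+\sigma_a-\eps/100$. This implies $\mu>\mu_+$, so (\ref{e:right}) applies. It gives $\sco_A(a)\le\min_{A\cap P}\sco_A+\frac1{50}+\rmO(\sqrt\eps)$, which contradicts Lemma~\ref{l:score}(i). Hence $\tau_a\le\mu$ on all of $\Lambda$, with equality on $A$. We now examine $u_X$ in three regions.

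\emph{Inside the discs $\ell y_a+B$.} We have $\int\nabla\varphi_a\,d\nu_a=0$. Indeed, either $\nu_a$ is the point mass at the origin, or $f(t_a-\varphi_a)\nabla\varphi_a$ is the gradient of a function with compact support in $B$. The quadratic term in (\ref{e:U}) exerts no net force, by antisymmetry. Thus (\ref{e:Uphi}) and (\ref{e:fp}) give
\[
\nabla U_a(0)=\int\nabla U_a\,d\nu_a=\frac1\ell\sum_bq_bF_{ab}=0.
\]
Since $U_a(0)=\tau_a+t_a$, we have $U_a-\tau_a=t_a-\varphi_a$ on $B$. This shows that $f(u_X-\mu)=m_a$ on $\ell y_a+B$, also when $q_a=0$. It remains to prove that $u_X\le\mu$ outside these discs.

\emph{Near the discs.} Write $u_X(\ell y_a+x)=Y_a(x)+Z_a(x)$, where $Y_a$ is the contribution of $m_a$. By (G), there is an $r_*\in(0,\frac1{20})$, depending only on $W$, such that $\nabla^2Z_a\le-c\ell^{-2}$ for $|x|\le r_*\ell$. The force balance states that $\int\nabla Z_a\,d\nu_a=0$. Lemma~\ref{l:spot}(i) therefore gives $|\nabla Z_a(0)|^2\le C\ell^{-4}(q_a+o(1))$. For $2\le|x|\le r_*\ell$, it follows that
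\[
Z_a(x)-Z_a(0)\le C\ell^{-2}q_a-c\ell^{-2}.
\]
The convolution of $w_0(|\cdot|)$ with the normalized area measure on $\{|x|^2\le q_a\}$ is radially nonincreasing, and it drops by $\frac83$ between $|x|=0$ and $|x|=2$. By Lemma~\ref{l:spot}(i) and Hypothesis~\ref{h2}(i), we thus have $Y_a(x)-Y_a(0)\le q_a(-\frac83+o(1))$ for the same $x$. Since $t_a\le\frac43q_a+o(1)\kappa_a$, we conclude that
\[
u_X(\ell y_a+x)-\tau_a\le-\tfrac43q_a-c\ell^{-2}+o(1)\kappa_a<0.
\]

\emph{Far from the discs.} Suppose that $|y-y_b|\ge r_*$ for all $b\in\Lambda$. Let $y_a$ be the closest of these points, and set $\tilde y=y-z_a$. Then $|y_a-y_b|\le2|y-y_b|$ for all $b$, and (\ref{e:strain}) gives
\[
u_X(\ell y)=\sum_bq_bW(\tilde y-b)+o(1).
\]
Assume first that $\tilde y$ is within $\frac1{20}$ of a site of $\Lambda$. This site must be $a$. Hypothesis~\ref{h2} gives $W(\tilde y-b)\le W(a-b)$ for all $b$. Since $|\tilde y-a|\ge r_*$, the inequality is strict for at least one of the two core sites provided by (G), and the gap is uniform by compactness. Hence $u_X(\ell y)\le-11q_a+\eps h_a-c+o(1)<\tau_a\le\mu$.

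Otherwise, we use that only the sites $b$ with $\big||\tilde y-b|-1\big|<10^{-3}$ make positive contributions, and that each contributes at most $\eps q_b$. If there are two such sites, then they are at distance $1$, $\sqrt3$, or $2$, and $\tilde y$ is within $\frac1{20}$ of one of their common lattice neighbors. (In the tangential case of distance $2$, the distance from $\tilde y$ to their midpoint is at most $(1.001^2-1)^{1/2}<\frac1{20}$.) This common neighbor is not in $\Lambda$. It therefore has at most two neighbors in $\Lambda$, and both lie in the rim. So the positive contributions come from a single site or from two rim sites. In particular, $u_X(\ell y)\le4\eps+o(1)$, which suffices if $\mu\ge5\eps$.

If $\mu<5\eps$, then (\ref{e:left}) applies. For $L=H_N$, we have $u_X(\ell y)\le\eps+\rmO(\eps^2)$, while $\mu\ge1.8\eps-\rmO(\eps^2)$. For $L\ne H_N$, we have $u_X(\ell y)\le2\eps+\rmO(\eps^2)$, while $\mu\ge2.4\eps-\rmO(\eps^2)$. In both cases, $u_X(\ell y)<\mu$.
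\end{proof}

We can now connect the arcs without knowing the order in which the rim sites fold. We use Browder's continuation theorem \cite{Browder} in the following form. If $\mathcal K$ is a nonempty compact convex subset of a normed space and $T:[-1,1]\times\mathcal K\to\mathcal K$ is continuous, then the set of its fixed points contains a connected set that meets both $\mu=-1$ and $\mu=1$.

\begin{proof}[Proof of the snaking and growth statements]
Let $\mathcal F^-$ and $\mathcal F^+$ be the parts of $\mathcal F$ with $\mu\le\mu_-$ and $\mu\ge\mu_+$, respectively. By Lemma~\ref{l:arc}, the part of $\mathcal F$ over $J$ consists of finitely many disjoint arcs. Let $\gamma^0$ and $\gamma^+$ be the arcs whose rim labels are all $0$ and all $+$, respectively. We form a finite bipartite graph. Its edges are the arcs, and its vertices are the connected components of $\mathcal F^-$ and $\mathcal F^+$ that contain an end point of an arc.

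The set $\mathcal F^+_*=\mathcal F^+\cap\{A=H_N\}$ is open and closed in $\mathcal F^+$. By (\ref{e:fp}), it contains all fixed points with $\mu=1$. The only end point in it is that of $\gamma^0$. Similarly, $\mathcal F^-_*=\mathcal F^-\cap\{L=\Lambda\}$ is open and closed in $\mathcal F^-$ and contains all fixed points with $\mu=-1$. The only end point in it is that of $\gamma^+$. Distinct components of a compact metric space can be separated by sets that are open and closed. We can therefore partition $\mathcal F^-$ and $\mathcal F^+$ into finitely many such pieces, including $\mathcal F^-_*$ and $\mathcal F^+_*$, so that each piece contains exactly one vertex.

Suppose that $\gamma^0$ and $\gamma^+$ lie in different components of the graph. The union of the arcs and pieces that belong to the component of $\gamma^0$ is then open and closed in $\mathcal F$. It contains all fixed points with $\mu=1$ and none with $\mu=-1$, which contradicts Browder's theorem.

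We can thus choose a shortest path from the right vertex of $\gamma^0$ to the left vertex of $\gamma^+$. It begins with $\gamma^0$, ends with $\gamma^+$, and uses no arc twice. Its intermediate vertices lie alternately in $\mathcal F^-\setminus\mathcal F^-_*$ and $\mathcal F^+\setminus\mathcal F^+_*$, starting with the former and ending with the latter. By Lemma~\ref{l:steady}, the continuous map $(X,\mu)\mapsto(u_X,\mu)$ sends its arcs and intermediate vertices to steady states. By Lemma~\ref{l:arc}, the last arc at level $N$ has the same image as the first arc at level $N+1$. Concatenating the paths for $N=10,11,\ldots$ gives the sets $\gamma_j$ and $\mathcal T_j$ and the indices $j_N$.

The spots are the convex sets $\ell y_a+\{\varphi_a<t_a\}$ with $a\in A$. They have area $\pi q_a+o(1)$ by the proof of Lemma~\ref{l:spot}, and their positions satisfy (\ref{e:strain}). Starting from $y_0=0$ and moving from neighbor to neighbor, we can recover $A$ and the labels from $u_X$. The arcs $\gamma_j$ are therefore pairwise disjoint.

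Each intermediate vertex joins two arcs with different labelings. On a left vertex, $L$ is constant, so some rim site $s$ changes between the labels $0$ and $-$. By connectedness, the vertex contains a point with $q_s=0$ and $\mu=\tau_s=\sigma_s$. Scores are multiples of $\frac1{10}$, so (\ref{e:left}) shows that $s$ maximizes $\sco_L$ on $P\setminus L$. On a right vertex, $A$ is constant, so some $q_s$ passes through $\frac12$, and $\mu=\frac14+\sigma_s$ at that point. Combining these observations with (\ref{e:right}) and (\ref{e:left}), we find
\begin{equation}\label{e:turn}
\min_{\mathcal T_j}\mu=\eps\max_{P\setminus L}\sco_L+\rmO(\eps^2)\quad(j\text{ even}),\qquad
\max_{\mathcal T_j}\mu=\frac14+\frac\eps2\min_{A\cap P}\sco_A+\rmO(\eps^{3/2})\quad(j\text{ odd}).
\end{equation}
The two scores lie in $[1.8,4]$ and $[0.4,3]$, respectively, which gives the intervals stated in the theorem.

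To count the arcs, let $i_*$ be the largest $i\le\frac{N+1}2$ with $s_i\in A$, and set $i_*=0$ if there is none. This number does not change at right vertices. At a left vertex, only maximizers of $\sco_L$ can become active. Lemma~\ref{l:score}(ii)--(iii) therefore shows that $i_*$ increases to at most $\max\{i_*+1,2\}$. Since $i_*$ grows from $0$ to at least $N/2$, the path has at least $N/2-1$ intermediate left vertices and equally many right vertices. Thus $j_{N+1}-j_N\ge N-2$.

Finally, suppose that the linearization on $D_6$-invariant functions is invertible at every point of $\mathcal T_j$. By the implicit function theorem, $\mathcal T_j$ is then a connected subset of a curve that is locally a graph over $\mu$, so $\mu$ is injective on $\mathcal T_j$. This is impossible, because $\mathcal T_j$ contains two different end points with the same value of $\mu$.
\end{proof}


\subsection{Stability}\label{s3.7}

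Let $u=u_j(\mu)$ with $\mu\in J$, and write $f'$ for the compactly supported function $f'(u-\mu)$. The linearization is $-1+\mathcal L$, where $\mathcal L\psi=w*(f'\psi)$ is compact. Including algebraic multiplicities, $\mathcal L$ has the same nonzero spectrum on $C_0(\R^2)$ as on $L^2(f'dx)$, where it is self-adjoint. It therefore suffices to study the form
\[
\mathcal Q(\psi)=\int f'\psi\,(\psi-\mathcal L\psi)\,dx
\]
on $L^2(f'dx)$, whose norm we denote by $|\cdot|_f$. We split this space into two orthogonal parts. The first consists of the functions $\psi_\xi$ that equal $\xi_a\cdot\nabla u$ on the spot $a$, where $\xi:A\to\R^2$ is arbitrary. The second is its orthogonal complement $\mathcal Y$. The indicator function of each spot lies in $\mathcal Y$, because $\int\nabla m_a=0$.

In the local coordinate $x$ of the spot $a$, we have $\nabla u=-\frac43q_ax+o(1)$, and $f'$ is supported where $|x|^2=q_a+o(1)$. The coarea formula gives $\int_af'=\frac{3\pi}{2q_a}+o(1)$, where $\int_a$ denotes the integral over this spot. For $\psi\in\mathcal Y$, the first moment $\int_af'\psi\,x$ is $o(1)$ times the norm of $\psi$ on the spot. Expanding the quadratic part of the kernel and using (\ref{e:V}) for the rest, we obtain
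\[
\mathcal Q(\psi)=|\psi|_f^2-\sum_{a\in A}\frac1\pi\Big(1-\frac43q_a\Big)\Big(\int_af'\psi\Big)^2+\rmO(\eps)|\psi|_f^2.
\]
Without the error term, this form has the eigenvalue $3-\frac3{2q_a}+o(1)$ on the indicator function of the spot $a$, and all its other eigenvalues equal one. Let $\mathcal Y_-$ be the span of the indicator functions of the small spots, and let $\mathcal Y_+$ be its complement in $\mathcal Y$. Since $|q_a-\frac12|$ is bounded below in terms of $J$, the form $\mathcal Q$ is negative definite on $\mathcal Y_-$ and satisfies $\mathcal Q(\psi)\ge c|\psi|_f^2$ on $\mathcal Y_+$.

Next, $u=\sum_bw*m_b$ and $f'\psi_\xi=\sum_b\xi_b\cdot\nabla m_b$ imply that
\[
\psi_\xi-\mathcal L\psi_\xi=\sum_b(\xi_a-\xi_b)\cdot\nabla w*m_b\qquad\text{on the spot }a.
\]
We integrate by parts and use (\ref{e:V}) and (\ref{e:sum}). For $\psi\in\mathcal Y$, this gives
\[
\mathcal Q(\psi_\xi)=\pi\ell^{-2}\Big(\mathcal B(\xi,\xi)+o(1)\|D_q\xi\|_2^2\Big),\qquad
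|\mathcal Q(\psi_\xi,\psi)|\le o(1)\,\ell^{-1}\|D_q\xi\|_2\,|\psi|_f.
\]
Impose the three linear conditions $\xi_0=0$ and $\Omega=0$, so that (\ref{e:korn}) holds. Then $\mathcal Q(\psi_\xi+\psi)>0$ for all such $\xi$ and all $\psi\in\mathcal Y_+$, unless both vanish. Hence $\mathcal Q$ has at most $\dim\mathcal Y_-+3$ nonpositive eigenvalues, and at least $\dim\mathcal Y_-$ of them are negative. Translations and rotations provide the three independent null vectors $\partial_1u$, $\partial_2u$, and $x^\perp\cdot\nabla u$. Both counts are therefore exact.

If there are no small spots, the rigid motions of $u$ form a $C^1$ manifold of equilibria in $C_0(\R^2)$ whose tangent space is the kernel. The rest of the spectrum lies in the open left half-plane. The generalized principle of linearized stability \cite{PSZ} then shows that nearby solutions stay close and converge exponentially to a point of this manifold. This completes the proof of Theorem~\ref{t1}.\qed


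\subsection{Extension to reaction--diffusion systems}\label{s3.8}

The passage from rational symbols to differential equations is standard for neural fields \cite{LT}, and kernels have been approximated by reaction--diffusion systems in \cite{IT,NTY}. We give a direct argument in the norm that we need.

\begin{proof}[Proof of Corollary~\ref{c1}]
Fix $\eps$, $W$, $\delta$, $\ell$, and $f$ as in Theorem~\ref{t1}, and let $w_*$ be the kernel (\ref{e:w}) with $V=W$. This kernel is smooth, radial, and compactly supported. Its Fourier transform can therefore be written as $t^3\Phi(t)$, where $t=(1+|k|^2)^{-1}$ and $\Phi\in C^\infty[0,1]$. Choose polynomials $\Phi_n$ that converge to $\Phi$ in $C^8[0,1]$, and let $w_n$ have the Fourier transform $t^3\Phi_n(t)$. For $|\beta|\le3$ and $|\beta'|\le8$, we have
\[
\big|\partial_k^{\beta'}\big(k^\beta t^3(\Phi_n-\Phi)(t)\big)\big|\le C\|\Phi_n-\Phi\|_{C^8}(1+|k|)^{-3},
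\]
and the right-hand side is integrable on $\R^2$. Hence $\|w_n-w_*\|\to0$. Since $\ell$ is fixed, Theorem~\ref{t1} applies to $w=w_n$ for large $n$. Write $t^3\Phi_n(t)=\sum_ic_it^i$. For each steady state $u$ on the branch, set $v_i=(1-\Delta)^{-i}f(u-\mu)$. Then $\sum_ic_iv_i=w*f(u-\mu)=u$, so $v$ is a steady state of (\ref{e:rd}). It is smooth by elliptic regularity and decays exponentially, because $f(u-\mu)$ has compact support. The map $(u,\mu)\mapsto(v,\mu)$ is continuous and injective, and it carries null vectors of the linearization to null vectors.
\end{proof}


\section{Discussion}\label{s:disc}

We have shown that hexagon patches can snake indefinitely in a medium without preferred positions or directions. The hidden lattice proposed in \cite{BS} appears explicitly in the proof. By (\ref{e:tau}), the masses of the spots solve a weakly coupled bistable system on the triangular lattice, up to errors that are small uniformly in the size of the patch. Formula (\ref{e:turn}) also shows how several vertical asymptotes can arise, as observed in \cite{Lloyd}: to leading order, the position of a turning point is determined by the neighborhood of the spot that changes there. For instance, starting a new rim and continuing a partial rim lead to different left turning values, and both occur for every $N$.

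The obstacle met in \cite{BS} is that a corner of the patch and the end of an incomplete row fold at the same parameter value to leading order. Here, the inhibitory long bonds break this tie in favor of the core, by Lemma~\ref{l:score}(i). The remaining ties all occur within the rim, and Browder's theorem makes it unnecessary to resolve them. The branch may well remove spots from the rim before it completes it, as in the switchbacks of \cite{TD}. Our proof does not determine this order.

Several questions remain. We do not know whether the turning sets are smooth curves with nondegenerate folds for generic kernels. For the system (\ref{e:rd}), we have not estimated the number of components, and we have not proved that the patches are stable. It would also be useful to treat kernels for which the core can lose its corners, since the branch can then no longer be followed one layer at a time. Finally, the Swift--Hohenberg equation remains open. Lemma~\ref{l:el} and the continuation argument do not depend on the form of the spots. What is missing for that equation is a substitute for Lemmas~\ref{l:spot} and~\ref{l:steady} when neighboring spots interact strongly.


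\begin{thebibliography}{99}\small

\bibitem{Amari} S.~Amari. Dynamics of pattern formation in lateral-inhibition type neural fields. \textit{Biol. Cybern.} \textbf{27} (1977) 77--87.

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \textit{Comm. Pure Appl. Math.} \textbf{40} (1987) 803--847.

\bibitem{Avitabile} D.~Avitabile, D.~J.~B.~Lloyd, J.~Burke, E.~Knobloch and B.~Sandstede. To snake or not to snake in the planar Swift--Hohenberg equation. \textit{SIAM J. Appl. Dyn. Syst.} \textbf{9} (2010) 704--733.

\bibitem{Beck} M.~Beck, J.~Knobloch, D.~J.~B.~Lloyd, B.~Sandstede and T.~Wagenknecht. Snakes, ladders, and isolas of localized patterns. \textit{SIAM J. Math. Anal.} \textbf{41} (2009) 936--972.

\bibitem{BHL} J.~J.~Bramburger, D.~J.~Hill and D.~J.~B.~Lloyd. Localized patterns. arXiv:2404.14987.

\bibitem{BS} J.~J.~Bramburger and B.~Sandstede. Localized patterns in planar bistable weakly coupled lattice systems. arXiv:2203.11347.

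\bibitem{BrSu} S.~C.~Brenner and L.-Y.~Sung. Linear finite element methods for planar linear elasticity. \textit{Math. Comp.} \textbf{59} (1992) 321--338.

\bibitem{Browder} F.~E.~Browder. On continuity of fixed points under deformations of continuous mappings. \textit{Summa Brasil. Math.} \textbf{4} (1960) 183--191.

\bibitem{CLN} M.~Cadiot, J.-P.~Lessard and J.-C.~Nave. Stationary non-radial localized patterns in the planar Swift--Hohenberg PDE: constructive proofs of existence. \textit{J. Differential Equations} \textbf{414} (2025).

\bibitem{EMN} S.-I.~Ei, M.~Mimura and M.~Nagayama. Interacting spots in reaction diffusion systems. \textit{Discrete Contin. Dyn. Syst.} \textbf{14} (2006) 31--62.

\bibitem{Grisvard} P.~Grisvard. Singularit\'es en \'elasticit\'e. \textit{Arch. Rational Mech. Anal.} \textbf{107} (1989) 157--180.

\bibitem{HBL} D.~J.~Hill, J.~J.~Bramburger and D.~J.~B.~Lloyd. Approximate localised dihedral patterns near a Turing instability. \textit{Nonlinearity} \textbf{36} (2023).

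\bibitem{IT} H.~Ishii and Y.~Tanaka. On the approximation of spatial convolutions by PDE systems. arXiv:2412.19539.

\bibitem{KS} R.~Kusdiantara and H.~Susanto. Snakes in square, honeycomb, and triangular lattices. arXiv:1911.04416.

\bibitem{LT} C.~R.~Laing and W.~C.~Troy. PDE methods for nonlocal models. \textit{SIAM J. Appl. Dyn. Syst.} \textbf{2} (2003) 487--516.

\bibitem{Lloyd} D.~J.~B.~Lloyd, B.~Sandstede, D.~Avitabile and A.~R.~Champneys. Localized hexagon patterns of the planar Swift--Hohenberg equation. \textit{SIAM J. Appl. Dyn. Syst.} \textbf{7} (2008) 1049--1100.

\bibitem{NTY} H.~Ninomiya, Y.~Tanaka and H.~Yamamoto. Reaction, diffusion and non-local interaction. \textit{J. Math. Biol.} \textbf{75} (2017) 1203--1233.

\bibitem{PSZ} J.~Pr\"uss, G.~Simonett and R.~Zacher. On convergence of solutions to equilibria for quasilinear parabolic problems. \textit{J. Differential Equations} \textbf{246} (2009) 3902--3931.

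\bibitem{Rankin} J.~Rankin, D.~Avitabile, J.~Baladron, G.~Faye and D.~J.~B.~Lloyd. Continuation of localised coherent structures in nonlocal neural field equations. arXiv:1304.7206.

\bibitem{TD} C.~Taylor and J.~H.~P.~Dawes. Snaking and isolas of localised states in bistable discrete lattices. arXiv:1011.0307.

\bibitem{XWX} K.~Xie, J.~Wu and X.~Xie. Growth and coexistence of localized hexagonal patches in the planar Swift--Hohenberg equation. arXiv:2612.04282.

\end{thebibliography}

\end{document}
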